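\documentclass[11pt,a4paper]{article}
\usepackage[margin=28mm]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newcommand{\R}{\mathbb R}
\newcommand{\F}{\mathcal F}
\newcommand{\HD}{\operatorname{HD}}
\newcommand{\conv}{\operatorname{conv}}
\newcommand{\eps}{\varepsilon}

\title{A Subquadratic Exponent in the $(p,q)$-Theorem\\ at Exponential Precision}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Suppose that among any $p$ members of a family of convex sets in $\R^d$, some $d+1$ intersect. Alon and Kleitman proved that such a family can be pierced by $p^{O(d^2)}$ points, and the exponent has remained quadratic in $d$ since then. Keller recently showed that $p^{d-o(1)}$ points may be needed. We prove that if the sets lie in the unit ball, then $p^{O(d^{3/2})}\log^{2d}(1/\rho)$ points suffice to come within distance $\rho$ of all of them. Consequently, every such family of polytopes with vertices in $\{0,\ldots,N\}^d$ can be pierced exactly by $p^{O(d^{3/2})}\log^{2d}N$ points. The exponent is thus subquadratic even when $N$ is exponential in $p$. We do not know how to remove the dependence on the precision. The proof rests on a new partition theorem for the vertices of neighborly polytopes.
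\end{abstract}

\section{Introduction}

\subsection{Background}

\textbf{The $(p,q)$-theorem.} A family has the $(p,q)$ property if every $p$ of its members include $q$ with a common point. Settling a conjecture of Hadwiger and Debrunner~\cite{HD57}, Alon and Kleitman~\cite{AK92} proved that for $p\ge q\ge d+1$, a finite family of compact convex sets in $\R^d$ with this property can be pierced by a number of points that depends only on $p,q,d$. The least such number is the \emph{Hadwiger-Debrunner number} $\HD_d(p,q)$. We consider the case $q=d+1$, whose hypothesis follows from that of every other case.

\medskip\noindent\textbf{Upper bounds via weak $\eps$-nets.} The proof of Alon and Kleitman has two steps. The first finds a probability measure that gives every member of the family mass at least $\eps$. The second takes a \emph{weak $\eps$-net} for this measure, that is, a point set that meets every convex set of mass at least $\eps$. Keller, Smorodinsky and Tardos~\cite{KST18} showed that one can take $\eps=\Omega(p^{-d})$. Weak $\eps$-nets of size $O(\eps^{-d-1})$ were constructed in~\cite{ABFK92}, and of size $\tilde O(\eps^{-d})$ in~\cite{CEG95,MW04}. Hence,
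\begin{equation}\label{eq:KST}
 \HD_d(p,d+1)=\tilde O(p^{d^2}).
\end{equation}
Rubin's weak nets~\cite{Rubin22,Rubin26} lower the exponent to about $d^2-d/2$.

\medskip\noindent\textbf{Lower bounds.} Following constructions with lines and hyperplanes (see~\cite{KS21,CGS26}), Keller~\cite{Kel26} used random slabs to prove that $\HD_d(p,d+1)\ge p^{d-o(1)}$. Her families show that the first step above is essentially tight. Bhore, Browne and Zheng~\cite{BBZ26} showed that the second step can require $\Omega(\eps^{-\gamma_d})$ points, where $\gamma_d=\sqrt{d/2}+O(1)$. Keller asked whether her bound is tight, and noted that for $d\ge3$, an affirmative answer would probably need a different proof of the $(p,q)$-theorem.

\medskip\noindent\textbf{Piercing with a prescribed precision.} Both recent lower bounds already arise at polynomial precision. The point sets of~\cite{BBZ26} have rational coordinates with $O(\log(1/\eps))$ bits. The depth estimate of~\cite{Kel26} applies equally to slabs of twice the width. So after scaling those slabs into the unit ball, $p^{d-o(1)}$ points are needed even to come within distance $\rho=p^{-O(d)}$ of each of them.

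For any family in the unit ball, a bound that is polynomial in $1/\rho$ is easy to obtain. One approximates each set by a polytope with $O(\rho^{-(d-1)/2})$ facets and applies the $\eps$-net theorem~\cite{HW87}. This gives $\tilde O(p^d\rho^{-(d-1)/2})$ points, which is worse than~\eqref{eq:KST} once $\rho<p^{-3d}$.

\subsection{Our results}

We obtain a subquadratic exponent with only a polylogarithmic dependence on the precision.

\begin{theorem}\label{thm:main}
For every $d\ge2$ there is a constant $C_d$ with the following property. Let $\F$ be a finite family of nonempty compact convex subsets of the unit ball of $\R^d$ that satisfies the $(p,d+1)$ property, and let $0<\rho<1/2$. Then there is a set of at most
\[
 C_d\,p^{\,d(\sqrt{8d}+8)}\log^{2d}(1/\rho)
\]
points such that every member of $\F$ is within distance $\rho$ of one of them.
\end{theorem}

\begin{corollary}\label{cor:lattice}
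Let $N\ge2$. Every family of convex polytopes with vertices in $\{0,\ldots,N\}^d$ that satisfies the $(p,d+1)$ property can be pierced by $O_d\bigl(p^{\,d(\sqrt{8d}+8)}\log^{2d}N\bigr)$ points.
\end{corollary}

The geometric ingredient of the proof does not involve precision. A finite set $X\subset\R^d$ is \emph{$t$-neighborly} if $\conv T\cap\conv(X\setminus T)=\emptyset$ for all $T\subseteq X$ with $|T|\le t$. This property passes to subsets. A hyperplane \emph{crosses} a set if the set has points strictly on both of its sides. It \emph{separates} two sets if they lie in opposite open halfspaces. All measures in this paper have finite support.

\begin{theorem}\label{thm:partition}
For all integers $1\le k<d/2$, there are arbitrarily large integers $r$ with the following property. Let $S\subset\R^d$ be finite, and let $\nu$ be a measure of total mass at most $1$ on hyperplanes that avoid $S$. Then $S$ can be partitioned into at most $r^{d+1}$ parts such that:
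\begin{enumerate}
\item[(i)] the hyperplanes that cross any one part have measure at most $1/r$;
\item[(ii)] every $(2k+2)$-neighborly subset of $S$ meets fewer than $r^{d-k}$ parts.
\end{enumerate}
\end{theorem}

\noindent\textbf{Discussion.} The exponent in Theorem~\ref{thm:main} is $O(d^{3/2})$ as long as $\rho\ge\exp(-p^{\sqrt d})$. It is smaller than $d^2-d/2$ for all $d\ge22$, if $\log(1/\rho)=p^{o(1)}$. By~\cite{Kel26,BBZ26}, multiplying worst-case bounds for the two steps of Alon and Kleitman can never certify an exponent below $d\gamma_d\approx d^{3/2}/\sqrt2$. Our exponent is asymptotically within a factor of $4$ of this limit, and we reach it without improving any bound on weak nets.

Every finite family of compact convex sets has the same intersection pattern as some family of lattice polytopes. Corollary~\ref{cor:lattice} therefore restricts all possible constructions: for fixed $c>0$ and large $d$, a family that needs $p^{cd^2}$ piercing points can only be realized with coordinates of $p^{\Omega(d)}$ bits.

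Theorem~\ref{thm:partition} is an analogue, in higher codimension, of the fact that a convex surface meets only about $r^{d-1}$ cells of an arrangement of $r$ hyperplanes~\cite{APS93}.

\medskip\noindent\textbf{Open problem.} Our results fall short of answering Keller's question in two respects. They do not bound $\HD_d(p,d+1)$ itself, since $N$ need not be exponential in a small power of $p$. They also leave a gap between the exponents $d$ and $d^{3/2}$. The precision is used at a single point, Lemma~\ref{lem:round}, where we guess the coefficients of a convex combination of $O(\sqrt d)$ points. Can this step be replaced, so as to give $\HD_d(p,d+1)\le p^{O(d^{3/2})}$?

\subsection{Organization of the paper}

Section~\ref{sec:overview} outlines the proof. In Section~\ref{sec:upper} we deduce Theorem~\ref{thm:main} and Corollary~\ref{cor:lattice} from Theorem~\ref{thm:partition}, which we prove in Section~\ref{sec:partition}. The classical theorems that we use without a reference can be found in~\cite{Mat02}.

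\section{Proof overview}\label{sec:overview}

\textbf{A measure with a product structure.} We choose a probability measure $w$ on $\F$. Let $\mu$ be the distribution of the lexicographically smallest common point of $d$ independent $w$-random sets. A fixed point argument makes every set that we still have to pierce have $\mu$-mass at least $\delta\approx p^{-d}$. Instead of applying a weak net to $\mu$, we exploit its origin: a point set met by a fraction $\omega$ of the family has $\mu$-mass at most $\omega^d$.

\medskip\noindent\textbf{Concentrated sets and spread sets.} We partition the support of $\mu$ recursively by Theorem~\ref{thm:partition}. This is in the spirit of Matou\v{s}ek and Wagner~\cite{MW04}, but we measure a part by the bound $\omega^d$ rather than by its mass. In each step this bound drops by a factor of about $r^d$.

If a set $F$ has its mass in at most $r^{d-k}$ parts, then in one of them its share of the bound grows by about $r^k$. This can happen only about $\log_r(1/\delta)/k$ times, so the recursion needs about $\delta^{-d/k}$ nodes.

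At some node, then, the mass of $F$ is spread over many parts. A random sample from $F$ is then not $t$-neighborly, for $t=2k+2$. So $F$ contains a fixed simplex that is met, with constant probability, by the convex hull of just $t$ random points of $F$. Guessing these points costs about $\delta^{-t}$, and guessing their coefficients costs a power of $\log(1/\rho)$. Taking $k$ of order $\sqrt d$ balances $\delta^{-d/k}$ against $\delta^{-t}$.

\medskip\noindent\textbf{The partition theorem.} We show that a set that meets $r^{d-k}$ parts of a hierarchical cutting contains a large \emph{grid} of dimension $v=d-2k$. This is an array of points in which any two parallel slices can be separated by a hyperplane. The extraction is reminiscent of the Marcus-Tardos theorem~\cite{MT04}, but we must first find hyperplanes that behave like a parallel class.

Ramsey's theorem makes the grid homogeneous. We then count the places at which a halfspace changes sign along the coordinates, an idea akin to the dp-rank of model theory (see~\cite{KOU13}). Each coordinate uses up one dimension, and each point that can be cut off uses up another. Hence at most $d-v+1$ points can be cut off together.

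\section{The upper bound}\label{sec:upper}

Throughout, $d$ is fixed, and implicit constants may depend on $d$. For $d\le20$, Theorem~\ref{thm:main} follows from~\eqref{eq:KST}. Assume that $d\ge21$, and put
\[
 k=\bigl\lceil\sqrt{d/2}\,\bigr\rceil+1,\qquad t=2k+2 .
\]
Then $k<d/2$, $t\le d-2$, and
\begin{equation}\label{eq:exponent}
 \frac{d+2}{k-1}+t+1<\sqrt{8d}+8 .
\end{equation}
For an integer $r$, write $s=\lceil(d+1)\ln(2r^{d+1})\rceil$ and $\theta=(s+2)/r$. Fix a constant $r$ from Theorem~\ref{thm:partition} so large that
\begin{equation}\label{eq:r}
 r>9(s+2)^d\qquad\text{and}\qquad r\ge9^t .
\end{equation}

\subsection{A measure on intersection points}

Let $w$ be a probability measure on $\F$. For $S\subseteq\R^d$, let $w[S]$ be the total weight of the members that meet $S$. The \emph{depth} of $w$ is $\max_x w[\{x\}]$.

Draw $G_1,\ldots,G_d$ independently from $w$. Let $\mu_w(S)$ be the probability that they intersect and that the lexicographic minimum of their intersection lies in $S$. This point belongs to every $G_i$, so
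\begin{equation}\label{eq:product}
 \mu_w(S)\le w[S]^d .
\end{equation}

\begin{lemma}\label{lem:measure}
There is a constant $0<c<1$ such that the following holds for $\delta=cp^{-d}$ and every $0<\eta\le1/(8p)$. Either $\F$ can be pierced by $O(\eta^{-d-1})$ points, or there is a measure $w$ of depth at most $\eta$ such that the members $F$ with $\mu_w(F)<\delta$ can be pierced by $O(\eta^{-d-1})$ points.
\end{lemma}

\begin{proof}
Suppose that a subfamily supports no probability measure of depth at most $\eta$. By linear programming duality, some probability measure on points gives each of its members mass at least $\eta$. A weak $\eta$-net~\cite{ABFK92} then pierces the subfamily with $O(\eta^{-d-1})$ points. We may therefore assume that the set $W$ of probability measures on $\F$ of depth at most $\eta$ is nonempty. It is convex and compact.

Let $w\in W$, and let $\alpha$ be the probability that $d+1$ independent $w$-random sets intersect. Draw $4p$ sets. Delete one from each equal pair and one from each intersecting $(d+1)$-tuple. Fewer than $p$ sets remain, so
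\[
 p>4p-\binom{4p}{2}\eta-\binom{4p}{d+1}\alpha ,
\]
and hence $\alpha=\Omega(p^{-d})$.

As in the usual proof of the fractional Helly theorem, the lexicographic minimum of the intersection of $d+1$ sets is also the minimum for some $d$ of them. (Apply Helly's theorem to these sets and the convex set of all smaller points.) By symmetry, for a suitable $c$,
\[
 \sum_Fw(F)\mu_w(F)\ge\frac{\alpha}{d+1}\ge\delta .
\]

Each $\mu_w(F)$ is a polynomial in $w$. By Kakutani's fixed point theorem, there is $w\in W$ such that $\sum_Fw'(F)\mu_w(F)$ is minimized over $w'\in W$ at $w'=w$. This sum is then at least $\delta$ for all $w'\in W$. So no $w'\in W$ is supported on the members with $\mu_w(F)<\delta$, and the first paragraph applies to them.
\end{proof}

\subsection{Splitting a point set}

Theorem~\ref{thm:partition} concerns hyperplanes. To apply it to convex sets, we enclose them in polyhedra of small mass by repeatedly cutting off centerpoints. A similar device appears in~\cite{MY20}.

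\begin{lemma}\label{lem:split}
There is a constant $K\ge8$ with the following property. Let $w$ have depth at most $\eta$, put $\mu=\mu_w$, and let $S$ be a nonempty subset of the support of $\mu$. If $w[S]\le\omega$ and $\omega\ge K\eta$, then $S$ has a partition $S_0,S_1,\ldots,S_m$ with $m\le r^{d+1}$ such that:
\begin{enumerate}
\item[(a)] $\mu(S_0)\le r^{-d}\mu(S)$;
\item[(b)] $w[S_i]\le\theta\omega$ for $1\le i\le m$;
\item[(c)] every $t$-neighborly subset of $S\setminus S_0$ meets fewer than $r^{d-k}$ parts.
\end{enumerate}
\end{lemma}

\begin{proof}
Put $\eps=r^{-d-1}$. Intersections of at most $s$ open halfspaces have bounded VC dimension. Hence there is a multiset $Y\subseteq S$ of bounded size such that, for each such intersection $P$, the fraction of $Y$ in $P$ differs from $\mu(P\cap S)/\mu(S)$ by at most $\eps/2$.

Let $Z$ consist of one centerpoint of each nonempty submultiset of $Y$. Choose $K\ge r2^{|Y|}$. The members of $\F$ that meet $Z$ then have weight at most $|Z|\eta\le\omega/r$.

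Let $G\in\F$ meet $S$ but not $Z$. Start with $P=\R^d$. Separate $G$ from the chosen centerpoint of $Y\cap P$ by a hyperplane that avoids $S$, and intersect $P$ with the open halfspace containing $G$. This removes at least a fraction $1/(d+1)$ of $Y\cap P$. After at most $s$ such steps, we obtain a polyhedron $P_G\supseteq G$ that contains at most a fraction $\eps/2$ of $Y$. Thus $\mu(P_G\cap S)\le\eps\mu(S)$.

Let $S_0$ consist of the points $x\in S$ for which the sets $G$ with $x\in P_G$ have total weight more than $\omega/r$. Markov's inequality gives (a).

Give each bounding hyperplane of each $P_G$ the mass $w(G)/(s\omega)$. The total mass is at most $1$. Apply Theorem~\ref{thm:partition} to $S\setminus S_0$, which gives the remaining parts and (c). If $G$ meets $S_i$, where $i\ge1$, then either $G$ meets $Z$, or $S_i\subseteq P_G$, or a bounding hyperplane of $P_G$ crosses $S_i$. These cases have weight at most $\omega/r$, $\omega/r$ and $s\omega/r$, respectively. This proves (b).
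\end{proof}

\subsection{The recursion}

Let $A$ be the least integer with $r^{(k-1)A}\ge1/\delta$, and put $\eta=r^{-A}/K$. Then $p\le r^A\le r\delta^{-1/(k-1)}$. In particular, $\eta\le1/(8p)$ and
\begin{equation}\label{eq:light}
 \eta^{-d-1}=O\bigl(\delta^{-(d+1)/(k-1)}\bigr).
\end{equation}
We may assume that the second alternative of Lemma~\ref{lem:measure} holds. Fix its measure $w$, put $\mu=\mu_w$, and call $F\in\F$ \emph{heavy} if $\mu(F)\ge\delta$.

\begin{proposition}\label{prop:recursion}
There is a collection of $O(\delta^{-(d+2)/(k-1)})$ probability measures on $\R^d$ with the following property. For every heavy $F$, there are a measure in the collection and points $y_0,\ldots,y_d\in F$ such that $t$ independent points $x_1,\ldots,x_t$ from this measure satisfy
\begin{equation}\label{eq:event}
 x_1,\ldots,x_t\in F,\qquad \conv\{x_1,\ldots,x_t\}\cap\conv\{y_0,\ldots,y_d\}\ne\emptyset
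\end{equation}
with probability $\Omega(\delta^{t+1})$.
\end{proposition}

\begin{proof}
We build a tree of point sets, each labeled by a pair $(a,a')$. The root is the support of $\mu$, with label $(0,0)$. A nonempty node $S$ with $a,a'<A$ is split by Lemma~\ref{lem:split}, with $\omega=\theta^a\ge K\eta$. The child $S_0$ gets the label $(a,a'+1)$, and the other children get $(a+1,a')$. By induction $w[S]\le\theta^a$, so the lemma applies. By~\eqref{eq:product} and part (a) of the lemma,
\begin{equation}\label{eq:upper}
 \mu(S)\le\min\{\theta^{da},\,r^{-da'}\}.
\end{equation}
At most $4^Ar^{(d+1)A}\le r^{(d+2)A}$ nodes are split. Our collection consists of the measure $\mu$ conditioned on each of them.

\emph{Following a heavy set.} Start at the root. At a split node $S$, write $\phi=\mu(F\cap S)$. If $\mu(F\cap S_0)\ge\phi/3$, move to $S_0$. Otherwise, if $\mu(F\cap S_i)\ge\phi/(3r^{d-k})$ for some $i\ge1$, move to $S_i$. If neither holds, stop. Every node that we visit satisfies
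\begin{equation}\label{eq:lower}
 \mu(F\cap S)\ge\delta\,9^{-A}r^{-(d-k)a}.
\end{equation}
If we reached a node with $a=A$ or $a'=A$, then~\eqref{eq:upper} would give $\mu(S)\le\theta^{dA}$. By~\eqref{eq:lower} and~\eqref{eq:r}, this would imply
\[
 \delta\le\bigl(9(s+2)^dr^{-k}\bigr)^A<r^{-(k-1)A}\le\delta .
\]
So we stop at a split node $S$. There, by~\eqref{eq:upper}, \eqref{eq:lower} and~\eqref{eq:r},
\begin{equation}\label{eq:share}
 \left(\frac{\mu(F\cap S)}{\mu(S)}\right)^t\ge\delta^t9^{-tA}\ge\delta^tr^{-A}\ge\delta^{t+1}/r .
\end{equation}

\emph{Sampling at the last node.} Draw $n=r^{d-k}$ independent points from $\mu$ conditioned on $F\cap S$. Since we stopped at $S$, each point falls in $S_0$ or in a part already visited with probability at most $2/3$. Thus, with probability at least $3^{-n}$, the points lie in distinct parts other than $S_0$. By Lemma~\ref{lem:split}(c), they are then not $t$-neighborly. By Carath\'eodory's theorem, the hull of at most $t$ of them meets the hull of at most $d+1$ others.

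There are only boundedly many choices of indices. Hence independent points $x_1,\ldots,x_t,y_0,\ldots,y_d$ from this conditional measure satisfy~\eqref{eq:event} with probability $\Omega(1)$. Fix $y_0,\ldots,y_d$ for which this remains true, and apply~\eqref{eq:share}.
\end{proof}

\subsection{Rounding the coefficients and the piercing bound}

Write $\ell=\log(1/\rho)$, and let $F^+$ be the closed $\rho$-neighborhood of $F$.

\begin{lemma}\label{lem:round}
For each $n\le d+1$, there is a set $\Lambda_n$ of $O(\ell^n)$ probability vectors of length $n$ with the following property. If $F\in\F$ and $z$ is a convex combination of $n$ points of $F$, then some combination $z'$ of the same points with coefficient vector in $\Lambda_n$ satisfies
\[
 (1+1/d)^{-1/2}\xi(z)\le\xi(z')\le(1+1/d)^{1/2}\xi(z)
\]
for every affine function $\xi$ that is nonnegative on $F^+$.
\end{lemma}

\begin{proof}
Such a function is at least $\rho\|\nabla\xi\|$ on $F$, and $F$ has diameter at most $2$. So $\xi(x)\le(3/\rho)\xi(z)$ for all $x\in F$.

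Let $z=\sum\lambda_ix_i$, and let $\eps>0$ be a small constant. Round $\max\{\lambda_i,\eps\rho\}$ up to an integer power $\tilde\lambda_i$ of $1+\eps$. There are $O(\ell)$ possible values, and
\[
 \xi(z)\le\sum_i\tilde\lambda_i\xi(x_i)\le(1+\eps)(1+3n\eps)\,\xi(z).
\]
This also holds for $\xi=1$. Divide the coefficients $\tilde\lambda_i$ by their sum, and choose $\eps$ so that $(1+\eps)(1+3n\eps)\le(1+1/d)^{1/2}$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
For each measure in Proposition~\ref{prop:recursion}, define a \emph{derived measure} as follows. Draw $t$ independent points, and combine them with a uniformly random coefficient vector from $\Lambda_t$.

Let $F$ be heavy, and suppose that~\eqref{eq:event} holds. Apply Lemma~\ref{lem:round} to the two representations of a common point of the hulls. This gives a $\Lambda_t$-combination $x'$ of the $x_i$ and a $\Lambda_{d+1}$-combination $y'$ of the $y_j$ such that $|\xi(x')-\xi(y')|\le\xi(y')/d$ for all affine $\xi$ that are nonnegative on $F^+$. Therefore $y'\pm d(x'-y')\in F^+$. In other words, $d(x'-y')$ lies in the Macbeath region
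\[
 M=(F^+-y')\cap(y'-F^+).
\]
By John's theorem, there is a centered ellipsoid $E$, depending only on $F$ and $y'$, with $E\subseteq M\subseteq\sqrt d\,E$. Thus $x'\in y'+E\subseteq F^+$.

The points $y_0,\ldots,y_d$ are fixed, so there are only $O(\ell^{d+1})$ possibilities for $y'$. Consequently, $F^+$ contains an ellipsoid whose mass in one of the derived measures is $\Omega(\delta^{t+1}\ell^{-t-d-1})$.

Ellipsoids have bounded VC dimension. By the $\eps$-net theorem~\cite{HW87}, $O(\delta^{-t-1}\ell^{t+d+2}\log p)$ points meet all ellipsoids of this mass in a given derived measure. The union of these nets over all the derived measures meets $F^+$ for every heavy $F$. Add the points of Lemma~\ref{lem:measure}, whose number is bounded by~\eqref{eq:light}. Since $t+d+2\le2d$, the total number of points is
\[
 O\Bigl(\delta^{-\frac{d+2}{k-1}-t-1}\,\ell^{2d}\log p\Bigr).
\]
The theorem follows from $\delta=cp^{-d}$ and the strict inequality~\eqref{eq:exponent}.
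\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:lattice}]
Each polytope is defined by inequalities $\langle a,x\rangle\le b$ with integer coefficients of size $N^{O(1)}$. If some of the polytopes have no common point, then by Helly's theorem, at most $d+1$ of their inequalities are infeasible. Farkas' lemma and Cramer's rule give nonnegative integers $\lambda_i\le N^{O(1)}$ with $\sum\lambda_ia_i=0$ and $\sum\lambda_ib_i\le-1$. Every point then violates one of these inequalities by at least $N^{-O(1)}$.

So for a suitable constant $C$, the polytopes within distance $N^{-C}$ of any one point have a common point. Scale into the unit ball and apply Theorem~\ref{thm:main} with $\rho=N^{-O(1)}$.
\end{proof}

\section{The partition theorem}\label{sec:partition}

\subsection{Separated trees and grids}

Let $b\ge2$ be an integer, and let $\nu$ be a measure on hyperplanes. A \emph{separated tree} of height $J$ is a rooted tree with all its leaves at level $J$ and at most $b^{d+1}$ children per node. Its nodes are nonempty finite subsets of $\R^d$ that avoid the hyperplanes of $\nu$, each child is a subset of its parent, and the following hold.
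\begin{enumerate}
\item[(T1)] The hyperplanes that cross a node at level $j$ have measure at most $b^{-j}$.
\item[(T2)] The hyperplanes that separate two siblings at level $j$ have measure at least $b^{-j}$.
\end{enumerate}
A \emph{$v$-grid} of side $L$ is a family of nonempty sets $X_a$, $a\in[L]^v$, such that for each coordinate $j$, any two of the $L$ \emph{slices} $\bigcup_{a_j=i}X_a$ are separated by a hyperplane. Theorem~\ref{thm:partition} rests on the next two propositions.

\begin{proposition}\label{prop:grid}
Fix $b$, $L$, an integer $v\ge0$ and $0<\eps\le1$. If $J$ is sufficiently large, then every separated tree of height $J$ with at least $b^{(v-1+\eps)J}$ leaves has leaves that form a $v$-grid of side $L$.
\end{proposition}

\begin{proposition}\label{prop:neighborly}
Let $1\le v\le d$. If $L$ is sufficiently large, then the points of a $v$-grid of singletons of side $L$ in $\R^d$ are not $(d-v+2)$-neighborly.
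\end{proposition}

To obtain separated trees we need a cutting in which many parts are far apart. We use the theorem of Aronov, Matou\v{s}ek and Sharir~\cite{AMS94}: in an arrangement of $m$ hyperplanes in $\R^d$, the squares of the numbers of faces of the cells sum to $O(m^d\log^{\lfloor d/2\rfloor-1}m)$.

\begin{lemma}\label{lem:cutting}
For large $b$, there is $D=b^d(\log b)^{O(1)}$ with the following property. For $S$ and $\nu$ as in Theorem~\ref{thm:partition}, the set $S$ has a partition into at most $D$ parts, each crossed by hyperplanes of measure at most $1/b$. Moreover, any $n$ parts include at least $n^2/D$ parts, every two of which are separated by hyperplanes of measure at least $1/b$.
\end{lemma}

\begin{proof}
By adding a distant hyperplane, we may assume that $\nu$ is a probability measure. Enclose $S$ in a large simplex. Perturb the hyperplanes so that, together with the facets of this simplex, they are in general position. Define the \emph{distance} between two points of $S$ to be the measure of the hyperplanes that separate them.

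By the standard sampling bounds for bounded VC dimension~\cite{HW87,HS11}, there is a set $R$ of $m=O(b\log b)$ hyperplanes of $\nu$ with two properties. First, a simplex whose interior misses $R$ is crossed by hyperplanes of measure at most $1/b$. Second, two points at distance at most $3/b$ are separated by at most $\lambda=O(\log b)$ members of $R$.

Subdivide barycentrically the cells of the arrangement of $R$ inside the large simplex. This gives $O(m^d)$ simplices. Each has a vertex of the arrangement as a corner, and each such vertex belongs to $O(1)$ simplices. Assign every point of $S$ to a simplex that contains it. This is our partition.

Given $n$ parts, choose a point in each. Let $Z$ be a maximal subset of these points with pairwise distances greater than $3/b$. Two parts represented in $Z$ are separated by hyperplanes of measure at least $3/b-2/b=1/b$. It remains to bound $|Z|$ from below.

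By maximality, there are $\Omega(n)$ vertices $x$ of the arrangement, each separated from some $z\in Z$ by at most $\lambda$ members of $R$. As in Clarkson and Shor~\cite{CS89}, keep each member of $R$ independently with probability $1/(2\lambda)$, and keep the facets of the large simplex. Then $x$ is a vertex of the cell containing $z$ with probability $\Omega(\lambda^{-d})$. By~\cite{AMS94} and the Cauchy-Schwarz inequality, the cells that meet $Z$ have at most $|Z|^{1/2}m^{d/2}(\log m)^{O(1)}$ vertices in total. Hence $n^2\le|Z|\,b^d(\log b)^{O(1)}$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:partition}]
Fix a large constant $b$. Starting from $S$ at level $0$, partition each part at level $j$ by Lemma~\ref{lem:cutting}, using the restriction of $b^j\nu$ to the hyperplanes that cross it. Stop at level $J$, and put $r=b^J$. There are at most $D^J\le r^{d+1}$ parts, and (i) holds.

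Suppose that $X\subseteq S$ meets at least $r^{d-k}$ parts. Intersect all the nodes with $X$ and discard the empty ones. The resulting tree satisfies (T1). We claim that a node of height $h$ with $N$ leaves below it is the root of a subtree that satisfies (T2) and has at least $N^2b^{-(d+1/2)h}$ leaves.

This is trivial for $h=0$. For $h>0$, discard the children with fewer than $N/(2D)$ leaves, and group the others dyadically by their number of leaves. Some group consists of $n$ children with at least $M$ leaves each, where $nM=\Omega(N/\log b)$. Lemma~\ref{lem:cutting} selects at least $n^2/D$ of them that satisfy (T2). By induction, we obtain at least
\[
 \frac{n^2M^2}{D}\,b^{-(d+1/2)(h-1)}\ge N^2b^{-(d+1/2)h}
\]
leaves, provided that $b$ is large. This proves the claim.

At the root we get a separated tree with at least $b^{(d-2k-1/2)J}$ leaves. Apply Proposition~\ref{prop:grid} with $v=d-2k$, $\eps=1/2$ and the side $L$ from Proposition~\ref{prop:neighborly}. For all large $J$, the set $X$ contains a $v$-grid of singletons of side $L$, so it is not $(2k+2)$-neighborly. This proves (ii).
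\end{proof}

\subsection{Finding a grid in a separated tree}

\begin{proof}[Proof of Proposition~\ref{prop:grid}]
We use induction on $v$. The case $v=0$ is trivial, so let $v\ge1$. We choose three large parameters $g$, $C$ and $J$, in this order. Logarithms and entropies are taken to base $b$, and a node counts as its own descendant. We may discard the hyperplanes that do not cross the root, so $\nu$ has total mass at most $1$.

\paragraph{Nodes with many useful hyperplanes.}
Put $Q=b^{\eps J/4}$. Call a node \emph{large} if it has at least $Q$ leaves below it, and \emph{minimal} if it is large and has no large child. Every leaf descends from a child of a large node that is itself not large. Every large node has a minimal descendant. So there are at least $b^{(v-1+\eps)J}/(Jb^{d+1}Q)$ minimal nodes.

For a minimal node $u$ at level $i$ and for $i\le l<J$, let $W_{u,l}$ be the set of hyperplanes that separate two children of some level-$l$ descendant of $u$. We claim that for some $l$,
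\begin{equation}\label{eq:useful}
 \nu(W_{u,l})\ge Cb^{-l}.
\end{equation}
Otherwise, by (T2), every pair of siblings at level $l+1$ below $u$ is separated by at least a fraction $1/(Cb)$ of $W_{u,l}$. There are $b^{O(J)}$ such pairs, so $O(J)$ random hyperplanes from $W_{u,l}$ separate all of them. Over all levels, $O(J^2)$ hyperplanes then separate every two leaves below $u$. This gives $Q=O(J^{2d})$, which is false for large $J$.

By the pigeonhole principle, there is a set $U$ of at least $b^{(v-1+\eps/2)J}$ minimal nodes that share the same $i$ and the same $l$ in~\eqref{eq:useful}. Write $W_u=W_{u,l}$. Call a hyperplane \emph{useful} for a node $y$ if it lies in $W_u$ for some descendant $u\in U$ of $y$.

\paragraph{Hyperplanes that are useful for the same nodes.}
We find a set $Y$ of at most $b^{(d+1)g}$ nodes and a probability measure $\pi$ on hyperplanes such that every hyperplane of $\pi$ is useful for every $y\in Y$, and
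\begin{equation}\label{eq:density}
 \pi\le(K'b^l/C)\,\nu ,
\end{equation}
where $K'$ does not depend on $C$ or $J$. For $v=1$, take $Y=\{u\}$ for any $u\in U$, and let $\pi$ be $\nu$ conditioned on $W_u$. For $v\ge2$, we also require that $Y$ consist of at least $b^{(v-2+\eps/8)g}$ nodes that lie exactly $g$ levels below a common ancestor.

Let $v\ge2$. Choose $u\in U$ uniformly, and draw $h$ from $\nu$ conditioned on $W_u$. By~\eqref{eq:useful}, the law of $h$ given $u$ is at most $(b^l/C)\nu$. Hence the mutual information of $u$ and $h$ is at most $l<J$, and
\[
 H(u\mid h)\ge(v-2+\eps/2)J .
\]
Let $u_j$ be the ancestor of $u$ at level $j$. Apply the chain rule to consecutive blocks of $g$ levels. There are at most $J/g$ complete blocks, and the remaining levels contribute at most $(d+1)g$. So for large $J$, there are a level $j\le i-g$ and a node $y_0$ at that level with
\[
 H(u_{j+g}\mid h,\ u_j=y_0)\ge(v-2+\eps/4)g .
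\]
Condition on $u_j=y_0$. Let $Y_h$ be the set of level-$(j+g)$ descendants of $y_0$ for which $h$ is useful. It contains $u_{j+g}$, so the expectation of $\log|Y_h|$ is at least $(v-2+\eps/4)g$. Also $\log|Y_h|\le(d+1)g$. Thus $|Y_h|\ge b^{(v-2+\eps/8)g}$ with probability at least $\eps/(8d+8)$.

The number of possible sets $Y_h$ is bounded in terms of $b,d,g$. So one such large set $Y$ occurs with probability at least $1/K'$. Let $\pi$ be the law of $h$, conditioned further on $Y_h=Y$. Then~\eqref{eq:density} holds.

\paragraph{Adding a coordinate.}
For each $y\in Y$ and each hyperplane $h$ of $\pi$, fix a level-$l$ descendant $z(y,h)$ of $y$ that has two children separated by $h$. Fix a leaf below each of these two children.

Draw $h_1,\ldots,h_L$ independently from $\pi$. For $e\ne f$, by (T1) and~\eqref{eq:density}, the hyperplane $h_f$ crosses $z(y,h_e)$ with probability at most $K'/C$. Taking $C>K'L^2b^{(d+1)g}$, we can fix $h_1,\ldots,h_L$ so that no such crossing occurs.

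Each of the leaves chosen below $y$ now has a well-defined sign vector with respect to $h_1,\ldots,h_L$. For each $e$, two of these vectors differ only in the $e$th place. They therefore affinely span $\R^L$, and so at least $L$ of them are distinct. By the pigeonhole principle, there are distinct sign vectors $\sigma_1,\ldots,\sigma_L$ and a set $Y'\subseteq Y$ with $|Y'|\ge2^{-L^2}|Y|$ such that every $y\in Y'$ has a leaf $X_{y,e}$ below it with sign vector $\sigma_e$, for each $e$.

For $v=1$, these leaves form the desired grid. For $v\ge2$ and large $g$, we have $|Y'|\ge b^{(v-2+\eps/16)g}$. The subtree with root $y_0$ and leaves $Y'$ is a separated tree of height $g$ for the measure $b^j\nu$. By induction, $Y'$ contains a $(v-1)$-grid $(y_a)$ of side $L$. The leaves $X_{y_a,e}\subseteq y_a$ form a $v$-grid, since any two slices in the last coordinate are separated by one of $h_1,\ldots,h_L$.
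\end{proof}

\subsection{Grids are not neighborly}

\begin{proof}[Proof of Proposition~\ref{prop:neighborly}]
Put $t=d-v+2$, and suppose that the grid $(x_a)$ is $t$-neighborly. We identify indices with their points, which are distinct. The \emph{pattern} of a list of indices records, in each coordinate, all equalities and inequalities among them.

By Kirchberger's theorem, two finite sets can be separated by a hyperplane if and only if this holds for every $d+2$ or fewer of their points. By the product Ramsey theorem~\cite{GRS90}, we may therefore pass to a subgrid, still of arbitrarily large side $L$, that is \emph{homogeneous}: whether two lists of points can be separated depends only on their joint pattern.

\paragraph{A halfspace has few cuts.}
Let $H$ be an open halfspace. Call $i$ a \emph{cut} of $H$ in coordinate $j$ if $H$ contains exactly one point of some pair of indices that have the values $i$ and $i+1$ in coordinate $j$ and agree elsewhere. We claim that $H$ has at most $2d+2$ cuts in each coordinate.

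Otherwise, take $d+2$ cuts that differ pairwise by at least $2$, and a witnessing pair for each. All lists obtained by choosing one index from each pair have the same pattern. By choosing suitably, we can make $H$ contain any prescribed sublist and no other point of the list. By homogeneity, every split of one fixed list of $d+2$ points can be separated. This contradicts Radon's theorem.

\paragraph{From points to boxes.}
Put $n=3(2d+3)$. Fix intervals $G_0<G_1<\cdots<G_t$ of $n$ integers in $[L]$, with very long gaps between them, and let $N=(G_0\cup\cdots\cup G_t)^v$. We find intervals $I_i$ of $n$ integers, with $G_{i-1}<I_i<G_i$, such that
\begin{equation}\label{eq:boxes}
 I_1^v\cup\cdots\cup I_t^v\quad\text{can be separated from }N .
\end{equation}

Start with one diagonal index $(q,\ldots,q)$ in each gap. These $t$ points can be separated from $N$, by neighborliness. We replace them by boxes one at a time.

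At step $i$, let $T$ be the union of the current points and boxes in the other gaps. By homogeneity, $T\cup\{x\}$ can be separated from $N$ for every diagonal point $x$ in the $i$th gap. Consider the polyhedron $\Pi$ of affine functions that are at least $1$ on $N$ and at most $-1$ on $T$. Write $\Pi=\conv V+\operatorname{cone}E$. The number of generators in $V\cup E$ can be bounded in terms of $d$ alone, since $|N|$ and $|T|$ are bounded.

The halfspaces $\{\xi<0\}$, for $\xi\in V\cup E$, have boundedly many cuts in total. So the $i$th gap contains an interval $I_i$ of $n$ integers with none of these cuts in any coordinate. Let $x$ be a diagonal point of $I_i^v$. Some member of $\Pi$ is negative at $x$, and hence so is some generator $\xi$. This generator is then negative on all of $I_i^v$.

If $\xi\in E$, add a large multiple of it to a member of $V$. In either case, we get a member of $\Pi$ that is negative on $I_i^v$. This completes step $i$, and proves~\eqref{eq:boxes}.

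\paragraph{Many sign changes are needed.}
Let $H$ be an open halfspace that contains the boxes in~\eqref{eq:boxes} and misses $N$. In each coordinate, shrink each of the $2t+1$ intervals $G_0,I_1,\ldots,I_t,G_t$ to three consecutive integers with no cut of $H$ between them. Every box formed from the shrunken intervals lies either inside $H$ or outside it.

Call a gap between consecutive intervals in coordinate $j$ \emph{active} if there are two boxes, adjacent across this gap and agreeing in the other coordinates, of which exactly one lies in $H$. Let $m_j$ be the number of active gaps in coordinate $j$, and put $Z=\{j:m_j=0\}$.

For each $i$, there is a coordinate in which both gaps next to $I_i$ are active. Otherwise we could move the $i$th box into $N$, one coordinate at a time, without leaving $H$. A coordinate that serves $q\ge1$ values of $i$ has $m_j\ge2q\ge q+1$. Hence
\begin{equation}\label{eq:many}
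 \sum_{j\notin Z}(m_j-1)\ge t .
\end{equation}

\paragraph{Few sign changes are possible.}
For each coordinate in $Z$, fix two values in its first interval, and a hyperplane that separates the two corresponding slices. A \emph{cube} is a set of $2^{|Z|}$ indices that agree outside $Z$ and take these values in $Z$. The $|Z|$ hyperplanes define an affine map to $\R^{|Z|}$ that sends one point of a cube into each open orthant. Therefore, they intersect in a flat $\Lambda$ of dimension $d-|Z|$, and the convex hull of every cube meets $\Lambda$.

For each active gap, take two boxes that witness it, and form a pair of cubes as follows. In the coordinate of the gap, one cube uses the last value before the gap, and the other uses the first value after it. In the other coordinates outside $Z$, both use the middle value of the interval of the witnessing boxes. Membership of a box in $H$ does not depend on the coordinates in $Z$. So one cube of each pair lies in $H$, and the other lies outside $H$.

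All ways of choosing one cube from each pair give the same pattern, and $H$ realizes any prescribed split for a suitable choice. By homogeneity, every split of one fixed choice of $\sum_jm_j$ cubes can be separated. Take a point of $\Lambda$ in the hull of each of these cubes. Radon's theorem in $\Lambda$ gives $\sum_jm_j\le d-|Z|+1$. Thus
\[
 \sum_{j\notin Z}(m_j-1)\le d-|Z|+1-(v-|Z|)=t-1,
\]
which contradicts~\eqref{eq:many}.
\end{proof}

This completes the proof of Theorem~\ref{thm:partition}, and with it the proofs of Theorem~\ref{thm:main} and Corollary~\ref{cor:lattice}.

\end{document}
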